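\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\E}{\mathbbm{E}}
\newcommand{\Prob}{\mathbbm{P}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Herm}{{\rm Herm}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sk}{\operatorname{skew}}

\begin{document}

\title[The RA conjecture for most channels]{The Ruskai--Audenaert conjecture for most channels \&\\ equipartitions under many linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the strong Ruskai--Audenaert conjecture, a quantum channel from dimension $d_1$ to dimension $d_2$ is always the average of $d_2$ channels of Kraus rank at most $d_1$. Kumar and Wolf proved this for a set of channels of nonzero volume. We show that possible counterexamples occupy at most a fraction $e^{-c(d_1+d_2)}$ of the volume, for every $d_1$ and every $d_2$ above an absolute constant. We also give a deterministic sufficient condition, which covers channels with moderately conditioned Choi matrix and high tensor powers of sufficiently noisy channels. These results come from a criterion for splitting $\C^{nr}$ into $n$ orthogonal subspaces of dimension $r$ on which given Hermitian matrices have equal traces. It applies to every $n$, and its deterministic form is optimal up to a factor $\log^2(nr)$.
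\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{quantum channel} is a completely positive, trace-preserving map $T:\C^{d_1\times d_1}\to\C^{d_2\times d_2}$. It is encoded in its Choi matrix $P=\sum_{a,b}|a\rangle\langle b|\otimes T(|a\rangle\langle b|)$, which can be any positive operator with ${\rm tr}_2[P]=\1$. The rank of $P$ is the \emph{Kraus rank} of $T$. Channels of Kraus rank at most $d_1$ make up the closure of the set of extreme channels \cite{Choi,Ruskai} and are known as \emph{generalized extreme points}.

The \emph{strong Ruskai--Audenaert (RA) conjecture} \cite{Ruskai} predicts that each channel is the average of $d_2$ generalized extreme points. In terms of the Choi matrix, it asks for
\begin{equation}\label{eq:RA}
P=\sum_{i=1}^{d_2}P_i,\qquad P_i\geq0,\qquad {\rm rank}\,P_i\leq d_1,\qquad {\rm tr}_2[P_i]=\1/d_2 .
\end{equation}
The \emph{weak} conjecture permits unequal weights.

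For $d_1=1$, Eq.\eqref{eq:RA} follows from Horn's lemma, and for $d_2=2$ from the singular value decomposition \cite{RSW,Ruskai}. Kumar and Wolf \cite{KW} recently settled the strong conjecture for $d_1=2$ and for cq- and qc-channels, and the weak one for $d_1=d_2=3$. For arbitrary dimensions they showed that the channels satisfying Eq.\eqref{eq:RA} form a closed set with nonempty interior \cite[Thm.~3]{KW}. Their argument rests on the submersion theorem and does not estimate the size of this set.

Our main result is that the set contains nearly all of the volume. There are absolute constants $n_0$ and $c>0$ such that
\begin{equation}\label{eq:main}
\frac{{\rm vol}\{T:\ T\text{ violates strong RA}\}}{{\rm vol}\{\text{all channels }T\}}\ \leq\ e^{-c(d_1+d_2)}\qquad\text{for all }d_1\geq1,\ d_2\geq n_0 .
\end{equation}
No relation between $d_1$ and $d_2$ is required, and the decompositions are exact. The conjecture itself remains open. We do not compute $n_0$, and Eq.\eqref{eq:main} says nothing about $3\leq d_2<n_0$.\vspace{5pt}

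The paper is organized as follows:
\begin{itemize}
\item[$\circ$] Sec.~\ref{sec:equi} treats the equipartition problem of \cite{KW} for linear constraints. Thm.~\ref{thm:crit} gives conditions under which a Haar-random decomposition can be corrected to an exact solution. Thm.~\ref{thm:lev} reduces these conditions to a bound on a single operator norm, the \emph{leverage} of the constraints.\vspace{5pt}
\item[$\circ$] Sec.~\ref{sec:classes} derives a sufficient condition for strong RA that can be checked by linear algebra (Thm.~\ref{thm:channel}). It covers channels whose Choi matrix has a moderate condition number (Cor.~\ref{cor:cond}) and high tensor powers of noisy channels (Cor.~\ref{cor:tensor}).\vspace{5pt}
\item[$\circ$] Sec.~\ref{sec:volume} deals with random channels. Thm.~\ref{thm:rank} proves strong RA, with high probability, for a wide range of Kraus ranks. Thm.~\ref{thm:volume} establishes Eq.\eqref{eq:main}.
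\end{itemize}
Two probabilistic lemmas are proven in Appendices \ref{app:pisier} and \ref{app:HT}.

\section{Equipartitions under linear constraints}\label{sec:equi}

Fix $n\geq2$ and $r\geq1$, and put $N:=nr$. We consider the following problem:
\begin{quote}
Given a real subspace $L\subseteq\Herm(\C^N)$, are there mutually orthogonal projectors $Q_1,\ldots,Q_n$ of rank $r$ such that
$$\tr{AQ_1}=\cdots=\tr{AQ_n}\qquad\text{for all }A\in L\ ?$$
\end{quote}
If so, we say that $L$ can be \emph{balanced}. This depends only on the space $L^0$ of traceless parts of elements of $L$.

If $P=BB^*$ and $B$ has $N$ columns, then the operators $P_i:=BQ_iB^*$ are positive, have rank at most $r$, and sum to $P$. In particular, with $r=d_1$ and $n=d_2$, a channel with Choi matrix $BB^*$ satisfies Eq.\eqref{eq:RA} as soon as the space
\begin{equation}\label{eq:LB}
\big\{B^*(\Lambda\otimes\1)B\ \big|\ \Lambda\in\Herm(\C^{d_1})\big\}
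\end{equation}
can be balanced.

\subsection*{An obstruction}
Let $L$ consist of all traceless Hermitian matrices supported on a fixed subspace of dimension $r+1$. If $Q_1,\dots,Q_n$ balanced $L$, each $Q_i$ would compress to a multiple of the identity on this subspace. The multiple is zero because ${\rm rank}\,Q_i=r$, which contradicts $\sum_iQ_i=\1$. So constraints that are concentrated on few dimensions can prevent an equipartition. We will see that many more constraints can be met if they are spread out.

\subsection*{Probabilistic tools}
We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norm. Spaces of matrices are real Euclidean spaces with $\langle V,V'\rangle:=\Real\tr{V^*V'}$, and $\sk(V):=(V-V^*)/2$. Unless stated otherwise, $c,C$ are positive absolute constants that may change from line to line.

A \emph{Ginibre matrix} has independent complex Gaussian entries with mean zero and $\E|z|^2=1$. Up to a factor $\sqrt2$, it is a standard Gaussian vector in its matrix space. We use three standard facts.
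\begin{itemize}
\item[(G1)] Let $R:\cE\to\cE'$ be a linear map between Euclidean spaces with standard Gaussian vectors $g,g'$. Then $\E\,p(Rg)^q\leq\|R\|^q\,\E\,p(g')^q$ for every seminorm $p$ and $q\geq1$. This is Jensen's inequality, since $\|R\|g'$ has the law of $Rg$ plus an independent centered Gaussian vector.
\item[(G2)] For $a\leq b$, with probability at least $1-2e^{-t^2}$ all singular values of an $a\times b$ Ginibre matrix are within $C(\sqrt a+t)$ of $\sqrt b$. See \cite[Thm.~4.6.1]{Vershynin}; the complex case has the same proof.
\item[(G3)] A centered matrix $S$ of size at most $D\times D$ with jointly Gaussian entries satisfies $\E\|S\|^2\leq C\log(2D)\max\{\|\E S^*S\|,\|\E SS^*\|\}$ \cite{Tropp}. We call these two norms the \emph{variances} of $S$.
\end{itemize}

We also need a version of the Maurey--Pisier inequality \cite{Pisier} for Haar measure. For a Lipschitz map $f$ on $SU(N)$ and $Y\in\mathfrak{su}(N)$, put $\partial_Yf(U):=\frac{d}{dt}f(e^{tY}U)|_{t=0}$. For almost every $U$ this is a linear function of $Y$, whose operator norm we denote by $\|\partial f(U)\|$.

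\begin{lemma}\label{lem:pisier}
Let $U\in SU(N)$ be Haar distributed, and let $Y$ be an independent standard Gaussian vector in $\mathfrak{su}(N)$. Let $f$ be a Lipschitz map from $SU(N)$ to a Euclidean space with standard Gaussian vector $g$. For every seminorm $p$ and $q\in\{1,2\}$,
\begin{align}
\E\,p\big(f(U)-\E f\big)^q&\leq CN^{-q/2}\;\E\,p\big(\partial_Yf(U)\big)^q\label{eq:P1}\\
&\leq CN^{-q/2}\;\E\|\partial f(U)\|^q\ \E\,p(g)^q.\label{eq:P2}
\end{align}
\end{lemma}
Eq.\eqref{eq:P1} is proven in Appendix \ref{app:pisier}, and Eq.\eqref{eq:P2} follows from (G1).

\subsection{Correcting a random decomposition}\label{sec:crit}
We describe the constraints by a linear map $A:\cE\to\Herm(\C^N)$ on a Euclidean space $\cE$. Let $E_i$ project onto the $i$th block of $r$ coordinates of $\C^N$. A unitary $U$ then defines the projectors $Q_i=UE_iU^*$. For $x\in\cE^n$ and $V\in\C^{N\times N}$ define
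$$x\circ V:=\sum_{i=1}^nA(x_i)VE_i,\qquad b(x):=\max_i\|A(x_i)\|,\qquad\gamma(V):=\max_{|x|=1}\|x\circ V\|_2 .$$
Both $b$ and $\gamma$ are seminorms, and
\begin{equation}\label{eq:basic}
\|x\circ V\|_2\leq b(x)\|V\|_2,\qquad\langle V,x\circ V'\rangle=\langle V',x\circ V\rangle .
\end{equation}

Let $W:=\{x\in\cE^n\,|\,\sum_ix_i=0\}$, and define $F:\C^{N\times N}\to W$ by
$$\langle y,F(V)\rangle:=\tfrac12\langle V,y\circ V\rangle=\tfrac12\sum_i\tr{A(y_i)VE_iV^*},\qquad y\in W .$$
A unitary zero of $F$ balances the range of $A$. We look for one of the form $e^{X(U,x)}U$, where
$$X(U,x):=\sk\big((x\circ U)U^*\big).$$
The derivative of $x\mapsto F(e^{X(U,x)}U)$ at $0\in W$ is the positive operator $\cH_U$ on $W$ given by
$$\langle y,\cH_Ux\rangle:=\langle X(U,x)U,\,y\circ U\rangle=\langle X(U,x),X(U,y)\rangle .$$
Note that $\cH_U\leq\gamma(U)^2$. Moreover, $(x\circ U)U^*=\sum_iA(x_i)Q_i$, so
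\begin{equation}\label{eq:Hform}
\langle x,\cH_Ux\rangle=\frac14\sum_{i,l=1}^n\big\|Q_l\,A(x_i-x_l)\,Q_i\big\|_2^2 .
\end{equation}
A global phase of $U$ affects neither $\gamma(U)$ nor $\cH_U$. In the next theorem it is therefore irrelevant whether $U$ is drawn from $U(N)$ or from $SU(N)$.

\begin{theorem}[Equipartition criterion]\label{thm:crit}
For every $\kappa\geq1$ there is an $\varepsilon>0$, depending only on $\kappa$, with the following property. Let $U$ be a Haar unitary and $h$ a standard Gaussian vector in $\cE^n$. The range of $A$ can be balanced if
\begin{enumerate}[(i)]
\item $\E\,b(h)^2\leq\varepsilon^2N$,
\item $\E\,\gamma(U)^2\leq\kappa$, and
\item $\Prob(\cH_U\geq1/\kappa)\geq1/2$.
\end{enumerate}
\end{theorem}

\emph{Remark:} The natural iteration for $x$ is a contraction in the Euclidean norm, but only while certain other norms remain small. We extend it to a global contraction. The fixed point is then a Lipschitz function of $U$, which has mean zero by permutation symmetry. Lemma \ref{lem:pisier} shows that with positive probability it lies in the region where the iteration was not modified.

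\begin{proof}
In this proof, constants may depend on $\kappa$.\vspace{4pt}

\emph{Step 1: a contraction.} For a unitary $U$ and $x\in W$, write $X=X(U,x)$, $\hat U=e^XU$ and $V=\hat U-U$. Given $\eta\in(0,1]$, let $\cG$ be the set of pairs $(U,x)$ with
\begin{equation}\label{eq:good}
\gamma(U)^2\leq8\kappa,\quad\cH_U\geq1/\kappa,\quad b(x)\leq\eta,\quad\|x\circ U\|\leq\eta,\quad\gamma(V)\leq\eta .
\end{equation}
On $\cG$ define $\Psi(U,x):=x-F(\hat U)/(8\kappa)$.

Take $(U,x),(U',x')\in\cG$, and put $z:=x-x'$ and $\rho:=\|U-U'\|_2$. The constants in the following estimates do not depend on $\eta$. From
$$X-X'-X(U,z)=\sk\Big(\big(x'\circ(U-U')\big)U^*+(x'\circ U')(U-U')^*\Big)$$
we get $\|X-X'-X(U,z)\|_2\leq2\eta\rho$. Also $\|X(U,z)\|_2\leq C|z|$. The matrices $X,X'$ are skew-Hermitian with norm at most $\eta$. Hence the formula $e^X-e^{X'}=\int_0^1e^{tX}(X-X')e^{(1-t)X'}dt$ gives
$$\|e^X-e^{X'}-(X-X')\|_2\leq\eta\|X-X'\|_2 .$$
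Since $\hat U-\hat U'=(e^X-e^{X'})U+e^{X'}(U-U')$, it follows that
\begin{equation}\label{eq:diffU}
\|\hat U-\hat U'-X(U,z)U\|_2\leq C(\eta|z|+\rho),\qquad\|\hat U-\hat U'\|_2\leq C(|z|+\rho).
\end{equation}

Let $y\in W$ be a unit vector. Using $\hat U+\hat U'=2U+(V+V')+(U'-U)$ and the symmetry in Eq.\eqref{eq:basic}, we obtain
\begin{align*}
\langle y,F(\hat U)-F(\hat U')\rangle
&=\tfrac12\langle\hat U-\hat U',\,y\circ(\hat U+\hat U')\rangle\\
&=\langle\hat U-\hat U',\,y\circ U\rangle+\tfrac12\langle\hat U-\hat U',\,y\circ(V+V')\rangle\\
&\qquad+\tfrac12\langle U'-U,\,y\circ(\hat U-\hat U')\rangle .
\end{align*}
By Eq.\eqref{eq:diffU}, the first term is within $C(\eta|z|+\rho)$ of $\langle y,\cH_Uz\rangle$. The second has modulus at most $\eta\|\hat U-\hat U'\|_2$. The third has modulus at most $\rho\,\gamma(\hat U-\hat U')\leq C\rho$. As $1/\kappa\leq\cH_U\leq8\kappa$, we conclude that
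$$|\Psi(U,x)-\Psi(U',x')|\leq\Big(1-\frac1{8\kappa^2}+C\eta\Big)|z|+C\rho .$$
Put $\delta:=1/(32\kappa^2)$, and fix $\eta$ so small that the bracket is at most $1-2\delta$. With $M:=C/\delta$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:contr}
|\Psi(U,x)-\Psi(U',x')|\leq(1-\delta)\big(|x-x'|^2+M^2\|U-U'\|_2^2\big)^{1/2}.
\end{equation}

\emph{Step 2: an equivariant fixed point.} By Kirszbraun's theorem \cite{Kirszbraun}, $\Psi$ extends to a map $\C^{N\times N}\times W\to W$ that satisfies Eq.\eqref{eq:contr} everywhere. The group $U(1)\times S_n$ acts isometrically on the domain and on $W$. A phase multiplies $U$ and fixes $x$, while a permutation reorders the column blocks of $U$ together with the entries of $x$. The set $\cG$ is invariant, and $\Psi$ is equivariant on it. After averaging over the group, we may thus assume that the extension is equivariant as well.

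For each $U$, the contraction $\Psi(U,\cdot)$ has a unique fixed point $x(U)\in W$. By Eq.\eqref{eq:contr}, the map $U\mapsto x(U)$ is $(M/\delta)$-Lipschitz, and by uniqueness it is equivariant.

From now on $U$ is Haar distributed on $SU(N)$. Since $x(U)$ ignores phases, it has the same law as for Haar measure on $U(N)$. So $\E\,x(U)$ is a permutation-invariant element of $W$, which means
$$\E\,x(U)=0 .$$
If $(U,x(U))\in\cG$, the fixed point equation reads $F(\hat U)=0$. It remains to show that this happens with positive probability.\vspace{4pt}

\emph{Step 3: the fixed point lies in $\cG$.} Abbreviate $x=x(U)$. We will repeatedly use that $\E f=0$ whenever $f(\omega U)=\omega f(U)$ for $\omega=e^{2\pi i/N}$. Let $Z$ be an $N\times N$ Ginibre matrix, so that $\E\|Z\|^2\leq CN$. If $U$ is independent of $Z$, then $UZ$ has the law of $Z$. Since $Z/\|Z\|$ is a convex combination of unitaries, (ii) gives
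\begin{equation}\label{eq:gZ}
\E\,\gamma(Z)\leq\E\|Z\|\ \E\,\gamma(U)\leq C\sqrt N .
\end{equation}

First, Eq.\eqref{eq:P2} applied to $U\mapsto x(U)\in\cE^n$, together with (i), gives
\begin{equation}\label{eq:est1}
\E\,b(x)^2\leq C\varepsilon^2 .
\end{equation}

Second, for fixed $h$ the map $U\mapsto h\circ U$ is $b(h)$-Lipschitz. Hence Eq.\eqref{eq:P2} gives
\begin{equation}\label{eq:hU}
\E_U\|h\circ U\|^2\leq C\,b(h)^2 .
\end{equation}
The derivative of $U\mapsto x\circ U$ is $(\partial_Yx)\circ U+x\circ(YU)$. Conditionally on $U$, we apply (G1) to $Y\mapsto\partial_Yx$ in the first term and to $Y\mapsto x\circ(YU)$ in the second. With $h$ independent of $U$, Eq.\eqref{eq:P1} then yields
\begin{equation}\label{eq:est2}
\E\|x\circ U\|^2\leq\frac CN\Big(\E\|h\circ U\|^2+\E\,b(x)^2\ \E\|Z\|^2\Big)\leq C\varepsilon^2 .
\end{equation}

Third, consider $V=(e^X-\1)U$ as a function of $U$, and let $\beta:=b(x)+\|x\circ U\|$. Then $\|X\|\leq\beta$ and
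\begin{align*}
\partial_YV&=(e^X-\1)YU+\int_0^1e^{tX}(\partial_YX)e^{(1-t)X}dt\ U,\\
\partial_YX&=X(U,\partial_Yx)+\sk\big((x\circ(YU))U^*+(x\circ U)(YU)^*\big).
\end{align*}
The two terms of $\partial_YX$ have Hilbert--Schmidt norm at most $C\gamma(U)\|Y\|_2$ and $\beta\|Y\|_2$, respectively. Therefore
$$\partial_YV=X(U,\partial_Yx)U+R_U(Y),\qquad\|R_U\|\leq C\beta\big(1+\gamma(U)\big),$$
with a linear map $R_U$. By Eqs.\eqref{eq:est1}, \eqref{eq:est2} and (ii), we have $\E\|R_U\|\leq C\varepsilon$.

For fixed $h$, the map $U\mapsto X(U,h)U$ has mean zero, and its derivative has norm at most $b(h)+2\|h\circ U\|$. Thus Eqs.\eqref{eq:P2}, \eqref{eq:gZ} and \eqref{eq:hU} give $\E_U\gamma(X(U,h)U)\leq Cb(h)$. Using Eq.\eqref{eq:P1} and (G1) once more, we arrive at
\begin{equation}\label{eq:est3}
\E\,\gamma(V)\leq\frac C{\sqrt N}\Big(\E\,\gamma\big(X(U,h)U\big)+\E\|R_U\|\ \E\,\gamma(Z)\Big)\leq C\varepsilon .
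\end{equation}

The first two conditions in Eq.\eqref{eq:good} fail with probability at most $1/8$ and $1/2$. For small $\varepsilon$, Eqs.\eqref{eq:est1}, \eqref{eq:est2}, \eqref{eq:est3} and Markov's inequality show that the other three fail with total probability at most $1/8$. So $(U,x(U))\in\cG$ with probability at least $1/4$.
\end{proof}

\subsection{Constraints of small leverage}\label{sec:lev}
Let $A_1,\ldots,A_m$ be an orthonormal basis of $L\subseteq\Herm(\C^N)$. We call
$$\ell(L):=\Big\|\sum_{s=1}^mA_s^2\Big\|$$
the \emph{leverage} of $L$. It does not depend on the basis and is monotone under inclusion. We take this quantity from Barvinok and Rudelson \cite{BR}. They showed by Fourier analysis that $m\geq3$ traceless real quadratic forms have a common nontrivial zero if the leverage of their span is at most $c/m$.

\begin{theorem}[Equipartitions from small leverage]\label{thm:lev}
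There is an absolute constant $c_0>0$ such that a space $L\subseteq\Herm(\C^{nr})$ of traceless matrices can be balanced whenever
\begin{equation}\label{eq:lev}
\ell(L)\leq c_0\,\frac r{\log^2(nr)} .
\end{equation}
\end{theorem}

\emph{Remark:} The obstruction above has leverage less than $r+1$, so only the logarithm and the constant in Eq.\eqref{eq:lev} could be improved. In general $\ell(L)\geq m/N$, with equality, e.g., for spans of Pauli strings. The theorem can thus accommodate $c_0nr^2/\log^2(nr)$ constraints. For comparison, \cite[Thm.~1]{KW} allows arbitrary continuous constraints, but fewer than $4r$ of them, and requires $n$ to be prime.

\begin{proof}
Write $\ell=\ell(L)$ and $\lambda=\log N$. For small $c_0$ we have $\ell\leq r$. We apply Thm.~\ref{thm:crit} with $\kappa=4$, $\cE=L$ and $A(u)=\sqrt n\,u$. Maxima over block indices will be treated as norms of block-diagonal matrices. All of these have size polynomial in $N$, so the logarithm in (G3) is at most $C\lambda$. In particular, $\E\,b(h)^2\leq Cn\ell\lambda\leq Cc_0N$, which gives (i).\vspace{4pt}

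\emph{Step 1: rough bounds.} Let $U_i$ be the $i$th column block of $U$. With $u$ ranging over unit vectors in $L$, define
\begin{gather*}
\gamma_1^2:=\max_{i,u}\|uU_i\|_2^2,\qquad\gamma_2^2:=\max_{i,u}\sum_s\|uA_sU_i\|_2^2,\\
\gamma_3^2:=\max_{i,j}\Big\|\sum_sU_i^*A_sQ_jA_sU_i\Big\| .
\end{gather*}
We claim that $\sigma^2:=\ell\gamma_1^2+\gamma_2^2+\gamma_3^2$ satisfies
\begin{equation}\label{eq:sigma}
\E\,\sigma^2\leq C\lambda\ell/n .
\end{equation}

Both $\gamma_1$ and $\gamma_2$ are seminorms of $U$. By Eq.\eqref{eq:P2} we may replace $U$ by $Z/\sqrt N$, with $Z$ Ginibre. The Gaussian operator $u\mapsto uZ_i$ on the complex span of $L$ has variances $r$ and $\ell$. The operator $u\mapsto(uA_sZ_i)_s$ has variances at most $r\ell$ and $\ell^2$. Indeed, $\E\sum_s\|uA_sZ_i\|_2^2=r\sum_s\|uA_s\|_2^2$, and its adjoint maps $(V_s)_s$ to a vector of expected squared norm
$$\sum_t\Big\|\sum_sA_sA_tV_s\Big\|_2^2\leq\ell\sum_{s,t}\|A_tV_s\|_2^2\leq\ell^2\sum_s\|V_s\|_2^2 .$$
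So (G3) gives $\E\gamma_1^2\leq C\lambda/n$ and $\E\gamma_2^2\leq C\lambda\ell/n$.

Next, $\gamma_3$ is the largest norm of the block columns $(U_j^*A_sU_i)_s$. It is a seminorm of $(U^*A_sU)_s$, which has mean zero because the $A_s$ are traceless. By Eq.\eqref{eq:P1} and (G1), it suffices to bound the Gaussian block columns $S=(Z_j^*A_sU_i)_s$ and $S'=(U_j^*A_sZ_i)_s$ for fixed $U$. We have
\begin{align*}
\E S^*S&=r\sum_sU_i^*A_s^2U_i,&\E SS^*&=\big(\tr{A_sQ_iA_t}\1\big)_{s,t},\\
\E S'^*S'&=\sum_s\tr{A_sQ_jA_s}\1,&\E S'S'^*&=r\big(U_j^*A_sA_tU_j\big)_{s,t}.
\end{align*}
Each of these has norm at most $r\ell$; for $\E SS^*$, bound the norm of the positive matrix $(\tr{A_sQ_iA_t})_{s,t}$ by its trace. Hence $\E\gamma_3^2\leq C\lambda r\ell/N$, which completes the proof of Eq.\eqref{eq:sigma}.\vspace{4pt}

\emph{Step 2: concentration.} For $x\in L^n$ put $D_x:=\sum_jx_jQ_j$, and define two symmetric bilinear forms on $L^n$ by
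$$M_1(y,x):=\Real\tr{D_y^*D_x},\qquad M_2(y,x):=\Real\tr{D_yD_x}.$$
Let $e_{is}$ be the basis vector with $A_s$ in position $i$. Fix a unit vector $x$ and write $D=D_x$. From $\partial_YQ_j=[Y,Q_j]$ we get $\partial_YD=\sum_jx_jYQ_j-DY$, and hence
\begin{align*}
\partial_YM_1(e_{is},x)&=\Real\tr{Y\big(Q_iA_sx_i-A_sx_iQ_i\big)},\\
\partial_YM_2(e_{is},x)&=\Real{\rm tr}\Big[Y\Big(Q_iDA_s-DA_sQ_i-A_sQ_iD+\sum_jQ_jA_sQ_ix_j\Big)\Big].
\end{align*}
For any matrix $V$, the variance of $\Real\tr{YV}$ is at most $\|V\|_2^2$. We sum these bounds over $i$ and $s$, term by term. The two terms of $\partial_YM_1$ contribute at most $\gamma_2^2$ and $\ell\gamma_1^2$. Each of the first three terms of $\partial_YM_2$ contributes at most $\ell\|D\|_2^2\leq\ell\gamma_1^2$. The last one contributes
$$\sum_{i,j,s}\|Q_jA_sQ_ix_j\|_2^2\leq\gamma_3^2\sum_{i,j}\|Q_ix_j\|_2^2=\gamma_3^2 .$$
So for fixed $U$, the symmetric Gaussian matrices $\partial_YM_k$ have variance at most $C\sigma^2$. By Eq.\eqref{eq:P1}, (G3) and Eq.\eqref{eq:sigma},
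\begin{equation}\label{eq:conc}
n^2\,\E\|M_k-\E M_k\|^2\leq Cn^2\,\frac\lambda N\,\frac{\lambda\ell}n\leq Cc_0,\qquad k=1,2 .
\end{equation}

\emph{Step 3: expectations.} We have $\gamma(U)^2=n\|M_1\|$ and $n\,\E M_1=\1$. So Eq.\eqref{eq:conc} gives (ii).

The operator $\cH_U$ represents the form $\frac n2(M_1-M_2)$ on $W$. For two distinct columns $v,w$ of $U$ and a traceless Hermitian $u$,
$$\E|\langle w|u|v\rangle|^2=\frac{\E\|uv\|^2-\E\langle v|u|v\rangle^2}{N-1}=\frac{\|u\|_2^2}{N-1}\Big(\frac1N-\frac1{N(N+1)}\Big)=\frac{\|u\|_2^2}{N^2-1}.$$
On $W$ we have $\sum_{i,l}\|x_i-x_l\|_2^2=2n|x|^2$. Thus Eq.\eqref{eq:Hform} gives $\E\cH_U=\frac{N^2}{2(N^2-1)}\1\geq\frac12$. For small $c_0$, Eq.\eqref{eq:conc} and Markov's inequality now give (iii).
\end{proof}

The following observation will be used to estimate leverages.

\begin{lemma}\label{lem:levbound}
Let $(\Lambda_s)$ be an orthonormal basis of $\Herm(\C^{d_1})$.
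\begin{enumerate}
\item If a linear map $\Phi:\Herm(\C^{d_1})\to\Herm(\C^N)$ satisfies $\|\Phi(\Lambda)\|_2^2\geq\alpha\|\Lambda\|_2^2$ with $\alpha>0$, then its range has leverage at most $\alpha^{-1}\|\sum_s\Phi(\Lambda_s)^2\|$.
\item If $\Phi(\Lambda)=B^*(\Lambda\otimes\1)B$, then $\|\sum_s\Phi(\Lambda_s)^2\|\leq\|B\|^2\,\|{\rm tr}_1[BB^*]\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(1)} The sum does not depend on the basis, so we may take singular vectors of $\Phi$. Then the $\Phi(\Lambda_s)$ are orthogonal and have squared norm at least $\alpha$.

\emph{(2)} This follows from $\sum_s(\Lambda_s\otimes\1)BB^*(\Lambda_s\otimes\1)=\1\otimes{\rm tr}_1[BB^*]$.
\end{proof}

\section{Explicit classes of channels}\label{sec:classes}

From now on $r=d_1$, $n=d_2\geq2$ and $N=d_1d_2$. For a channel $T$ with Choi matrix $P$, let $L_T$ be the space in Eq.\eqref{eq:LB} with $B=\sqrt P$, and put $\ell(T):=\ell(L_T)$. For example, the completely depolarizing channel has $\ell(T)=d_1/d_2$.

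\begin{theorem}[Strong RA for small leverage]\label{thm:channel}
A channel $T$ satisfies the strong RA conjecture if
\begin{equation}\label{eq:chan}
1+\ell(T)\leq c_0\,\frac{d_1}{\log^2(d_1d_2)} .
\end{equation}
\end{theorem}
\begin{proof}
We have $L_T^0\subseteq L_T+\R\1$. An orthonormal basis of $L_T$ extends to one of $L_T+\R\1$ by adding at most one matrix, whose square is at most $\1$. So $\ell(L_T^0)\leq1+\ell(T)$, and Thm.~\ref{thm:lev} applies.
\end{proof}

For $P>0$, write ${\rm cond}(P):=\|P\|\,\|P^{-1}\|$.

\begin{corollary}[Well-conditioned Choi matrices]\label{cor:cond}
If $P>0$, then
$$\ell(T)\leq{\rm cond}(P)\,\|T(\1)\|\leq{\rm cond}(P)^2\,d_1/d_2 .$$
In particular, for $d_1=d_2=d$ the strong RA conjecture holds for all channels with ${\rm cond}(P)\leq c\sqrt d/\log d$, and for all unital channels with ${\rm cond}(P)\leq c\,d/\log^2d$.
\end{corollary}
\begin{proof}
Let $\alpha$ be the smallest eigenvalue of $P$. Since ${\rm tr}_2[P]=\1$,
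$$\|\sqrt P(\Lambda\otimes\1)\sqrt P\|_2^2\geq\alpha\,\tr{P(\Lambda^2\otimes\1)}=\alpha\|\Lambda\|_2^2 .$$
Lemma \ref{lem:levbound} and ${\rm tr}_1[P]=T(\1)$ give the first bound. The second follows from $\|T(\1)\|\leq d_1\|P\|$ and $\alpha\leq1/d_2$. Now apply Thm.~\ref{thm:channel}.
\end{proof}

\begin{corollary}[Tensor powers]\label{cor:tensor}
Let $T$ be a channel with $d_1\geq2$ and $\ell(T)<d_1$, for instance a unital channel with ${\rm cond}(P)<d_1$. Then for every channel $T'$, the channel $T'\otimes T^{\otimes k}$ satisfies the strong RA conjecture for all sufficiently large $k$.
\end{corollary}
\begin{proof}
Tensor products of orthonormal bases of $L_{T'}$ and $L_T$ form an orthonormal basis of $L_{T'\otimes T}$. Hence $\ell(T'\otimes T^{\otimes k})=\ell(T')\ell(T)^k$. The right-hand side of Eq.\eqref{eq:chan} grows like $d_1^k/k^2$, which is faster.
\end{proof}

\section{The volume of the strong RA set}\label{sec:volume}

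Let $G$ be an $N\times k$ Ginibre matrix with $kd_2\geq d_1$, and let $H:={\rm tr}_2[GG^*]$. The \emph{random channel with $k$ Kraus operators} has Choi matrix
\begin{equation}\label{eq:random}
P=(H^{-1/2}\otimes\1)\,GG^*\,(H^{-1/2}\otimes\1).
\end{equation}
Equivalently, it has a Haar-random Stinespring isometry with a $k$-dimensional environment. For $k=N$, its law is the normalized Lebesgue measure on the set of channels \cite[Sec.~III]{KNPPZ}.

The substitution $\Lambda\mapsto H^{-1/2}\Lambda H^{-1/2}$ shows that the normalization in Eq.\eqref{eq:random} does not change the space in Eq.\eqref{eq:LB}. So we may take for $B$ any square matrix with $BB^*\propto GG^*$. In the proofs below we write $d=d_1$ and $n=d_2$.

\begin{theorem}[Strong RA for random channels]\label{thm:rank}
There are absolute constants $C_1,c>0$ with the following property. If $d_2\leq k\leq d_1d_2$ and $k\geq C_1d_1\log^2(d_1d_2)$, then the random channel with $k$ Kraus operators satisfies the strong RA conjecture with probability at least
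$$1-\exp\big(-c\min\{k,(k/d_1)^2\}\big).$$
\end{theorem}
\begin{proof}
Let $B$ be $G$ padded with $N-k$ zero columns. Put $\Phi(\Lambda):=B^*(\Lambda\otimes\1)B$, and let $\Phi_0(\Lambda)$ be its traceless part. Split $G=(G',G'')$ into blocks with $k',k''\geq k/3$ columns, and put $H'':={\rm tr}_2[G''G''^*]$. Apply (G2) to $G$, to $G$ reshaped as an $n\times dk$ matrix, and to $G''$ reshaped as a $d\times nk''$ matrix. With probability at least $1-Ce^{-ck}$,
\begin{equation}\label{eq:events}
\|G\|^2\leq Cnd,\qquad\|{\rm tr}_1[GG^*]\|\leq Cdk,\qquad H''\geq c\,nk .
\end{equation}

\emph{Upper bound.} The numbers $\tau_s:=\tr{\Phi(\Lambda_s)}/N$ satisfy $\tau_s^2\leq\tr{\Phi(\Lambda_s)^2}/N$, and $\Phi_0(\Lambda_s)^2\leq2\Phi(\Lambda_s)^2+2\tau_s^2$. So Lemma \ref{lem:levbound} and Eq.\eqref{eq:events} give
\begin{equation}\label{eq:upper}
\Big\|\sum_s\Phi_0(\Lambda_s)^2\Big\|\leq4\Big\|\sum_s\Phi(\Lambda_s)^2\Big\|\leq Cnd^2k .
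\end{equation}

\emph{Lower bound.} Condition on a $G''$ with $\|G''\|^2\leq Cnd$ and $H''\geq cnk$. Put $V:=(H''^{-1/2}\otimes\1)G''$, so that ${\rm tr}_2[VV^*]=\1$ and $\|V\|^2\leq Cd/k$. For the basis vectors $|\alpha\rangle$ of $\C^N$, define maps on $\C^{d\times d}$ by $R_\alpha(\Lambda):=\langle\alpha|(\Lambda\otimes\1)V$. They satisfy
$$\sum_\alpha R_\alpha^*R_\alpha=\1,\qquad\Big\|\sum_\alpha R_\alpha R_\alpha^*\Big\|=d\|V\|^2 .$$
The second identity holds because $\sum_{a,b}\|(|a\rangle\langle b|\otimes\1)Vw\|^2=d\|Vw\|^2$ for all $w$.

For a column $g$ of $G'$, let $R_g:=\sum_\alpha\bar g_\alpha R_\alpha$ and $\Gamma_g:=R_g^*R_g$. Then $\E\Gamma_g=\1$, and Wick's formula gives
$$\E\,\Gamma_g^2=\1+\sum_{\alpha,\beta}R_\alpha^*R_\beta R_\beta^*R_\alpha\leq v:=1+Cd^2/k .$$
Hence $\E e^{-t\Gamma_g}\leq1-t+t^2v/2$ for $t\geq0$. The Ahlswede--Winter bound $\E\,{\rm tr}\exp(-t\sum_g\Gamma_g)\leq d^2\|\E e^{-t\Gamma_g}\|^{k'}$ \cite{AW}, with $t=1/(2v)$, shows that $\sum_g\Gamma_g\geq k'/2$ except with probability $d^2e^{-k'/(8v)}$.

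The matrix $G'^*(\Lambda\otimes\1)G''$ is an off-diagonal block of $\Phi_0(\Lambda)$. Outside the exceptional event, therefore,
\begin{equation}\label{eq:lower}
\|\Phi_0(\Lambda)\|_2^2\geq\sum_g\big\|R_g(\Lambda H''^{1/2})\big\|^2\geq c\,nk^2\|\Lambda\|_2^2 .
\end{equation}

By Eqs.\eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:levbound}, the range of $\Phi_0$ has leverage at most $Cd^2/k$. For large $C_1$, Thm.~\ref{thm:lev} applies. The total failure probability is at most $Cd^2\exp(-c\min\{k,(k/d)^2\})$, and for large $C_1$ the prefactor can be absorbed into the exponent.
\end{proof}

For Lebesgue measure, Thm.~\ref{thm:rank} requires $d_2\geq C_1\log^2(d_1d_2)$. To remove this restriction we use Thm.~\ref{thm:crit} directly. The following consequence of an estimate by Haagerup and Thorbj{\o}rnsen \cite{HT} takes the place of (G3). It is derived in Appendix \ref{app:HT}.

\begin{lemma}\label{lem:HT}
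Let $a_\alpha:\cK_1\to\cK_2$ be finitely many operators between finite-dimensional Hilbert spaces, with $\sum_\alpha a_\alpha^*a_\alpha\geq\mu>0$ and $\sum_\alpha a_\alpha a_\alpha^*\leq\mu/9$. Let $S:=d^{-1/2}\sum_\alpha Z_\alpha\otimes a_\alpha$, with independent $d\times d$ Ginibre matrices $Z_\alpha$. Then $S^*S\geq2\mu/9$ with probability at least $1-d\,\dim(\cK_1)\,e^{-d/100}$.
\end{lemma}

\begin{theorem}[Strong RA for most channels]\label{thm:volume}
There are absolute constants $n_0$ and $c>0$ with the following property. For all $d_1\geq1$ and $d_2\geq n_0$, the channels $\C^{d_1\times d_1}\to\C^{d_2\times d_2}$ that satisfy the strong RA conjecture have normalized Lebesgue measure at least $1-e^{-c(d_1+d_2)}$.
\end{theorem}
\begin{proof}
If $d\leq n$ and $n_0$ is large, Thm.~\ref{thm:rank} applies with $k=nd$. It bounds the failure probability by $e^{-cnd}$. So assume $d>n\geq n_0$.

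Let $K:=G/\sqrt N$, with $G$ a square Ginibre matrix. In the polar decomposition $K=BU$, the unitary $U$ is Haar distributed and independent of $B=(KK^*)^{1/2}$. We will verify the hypotheses of Thm.~\ref{thm:crit} for most $B$, with
$$\cE=\Herm(\C^d),\qquad A(\Lambda)=B(\Lambda\otimes\1)B .$$
Let $K_i=BU_i$ be the column blocks of $K$. Put $K_{ji}:=(\1\otimes\langle j|)K_i\in\C^{d\times d}$ and $H_i:=\sum_jK_{ji}K_{ji}^*$. By (G2), there is an absolute constant $C_2$ such that the event
$$\Omega:=\big\{\|K\|\leq C_2\ \text{ and }\ \tfrac12\leq H_i\leq2\ \text{ for all }i\big\}$$
fails with probability at most $Cne^{-cN}$.\vspace{4pt}

\emph{Lower bound on $\cH_U$.} Split $\{1,\ldots,n\}$ into sets $I,J$ of size at least $n/3$. On tuples $x\in(\C^{d\times d})^n$ with $\sum_ix_i=0$, define
$$Sx:=\Big(\sum_{j=1}^nK_{jl}^*(x_i-x_l)K_{ji}\Big)_{l\in J,\,i\in I}.$$
For $x\in W$, the $(l,i)$ entry equals $U_l^*A(x_i-x_l)U_i$. So Eq.\eqref{eq:Hform} gives $\langle x,\cH_Ux\rangle\geq\frac12|Sx|^2$.

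Condition on $(K_i)_{i\in I}$. Assume that this submatrix has norm at most $C_2$ and that $H_i\geq\frac12$ for $i\in I$, as is the case on $\Omega$. Regard $\C^{d\times d}$ as the tensor product of columns and rows. Then
$$S=\sum_{j}\sum_{l\in J}\sqrt n\,K_{jl}^*\otimes a_{jl}.$$
Here $a_{jl}$ acts on the space $\cK_1$ of $n$-tuples $v$ of row vectors in $\C^d$ with $\sum_iv_i=0$. It produces the array with entries $n^{-1/2}(v_i-v_l)K_{ji}$ in the positions $(l,i)$, $i\in I$, and zeros elsewhere. The matrices $\sqrt{nd}\,K_{jl}^*$ with $l\in J$ are independent Ginibre matrices, so $S$ has the form required in Lemma \ref{lem:HT}.

For $v\in\cK_1$ we have $\sum_{l\in J}v_l=-\sum_{i\in I}v_i$. Hence
\begin{align*}
\sum_{j,l}|a_{jl}v|^2&=\frac1n\sum_{l\in J,\,i\in I}(v_i-v_l)H_i(v_i-v_l)^*\\
&\geq\frac1{2n}\Big(|J|\sum_{i\in I}|v_i|^2+|I|\sum_{l\in J}|v_l|^2+2\Big|\sum_{i\in I}v_i\Big|^2\Big)\geq\frac{|v|^2}6 .
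\end{align*}
For an array $w=(w_{li})$ of row vectors,
$$\sum_{j,l}|a_{jl}^*w|^2\leq\frac1n\sum_{l\in J}\Big(\sum_{i\in I}|K_iw_{li}^*|^2+\Big|\sum_{i\in I}K_iw_{li}^*\Big|^2\Big)\leq\frac{2C_2^2}n|w|^2 .$$
For large $n_0$, Lemma \ref{lem:HT} applies with $\mu=1/6$. Consequently, the event $\Omega':=\Omega\cap\{\cH_U\geq1/54\}$ fails with probability at most
$$p:=Cne^{-cN}+nd^2e^{-d/100}.$$

\emph{Conclusion.} Call $B$ \emph{good} if, conditionally on $B$, the event $\Omega'$ fails with probability at most $1/n$. By Markov's inequality, $B$ is good except with probability $np$. Since $d>n\geq n_0$, we have $np\leq e^{-c(d+n)}$.

Fix a good $B$. Then $\|B\|\leq C_2$, and (iii) holds for every $\kappa\geq54$. Next,
$$\|A(\Lambda)U_i\|_2^2\leq C_2^2\,\|(\Lambda\otimes\1)K_i\|_2^2=C_2^2\,\tr{\Lambda^2H_i}.$$
Thus $\gamma(U)^2\leq2C_2^2$ on $\Omega'$, and $\gamma(U)^2\leq nC_2^4$ always. So (ii) holds for every $\kappa\geq2C_2^2+C_2^4$. This makes $\kappa$, and hence $\varepsilon$, an absolute constant. Finally, (G2) and a union bound give
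$$\E\,b(h)^2\leq C_2^4\;\E\max_i\|h_i\|^2\leq C(d+\log n)\leq CN/n .$$
This is at most $\varepsilon^2N$ if $n_0$ is large, which proves (i). By Thm.~\ref{thm:crit}, the space in Eq.\eqref{eq:LB} can be balanced.
\end{proof}

\appendix

\section{A Maurey--Pisier inequality on $SU(N)$}\label{app:pisier}

We prove Eq.\eqref{eq:P1}. Interpolating between independent copies is the idea of Maurey and Pisier \cite{Pisier}, and comparisons between Haar and Gaussian matrices go back to Marcus and Pisier \cite{MP}. Related inequalities for matrix-valued functions on manifolds can be found in \cite{HuangTropp}.

Every element of $SU(N)$ has a logarithm in $\mathfrak{su}(N)$ of norm at most $2\pi$. Indeed, its eigenvalue angles in $[0,2\pi)$ sum to $2\pi k$ with $k<N$, and we may subtract $2\pi$ from $k$ of them. Take such a logarithm of a Haar element and conjugate it by an independent Haar unitary. This produces a random $\Theta\in\mathfrak{su}(N)$ with conjugation-invariant law, such that $\|\Theta\|\leq2\pi$ and $e^\Theta$ is Haar distributed. We take $\Theta$ independent of $U$.

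Then $e^\Theta U$ is an independent copy of $U$. Moreover, for each $t$, the pair $(e^{t\Theta}U,\Theta)$ has the law of $(U,\Theta)$. By Rademacher's and Fubini's theorems, almost surely
$$f(e^\Theta U)-f(U)=\int_0^1\partial_\Theta f(e^{t\Theta}U)\,dt .$$
Jensen's inequality therefore gives
$$\E\,p(f-\E f)^q\leq\E\,p\big(f(e^\Theta U)-f(U)\big)^q\leq\E\,\varphi(\Theta),$$
where $\varphi(Y):=\E_U\,p(\partial_Yf(U))^q$ is convex and homogeneous of degree $q$. It remains to show $\E\varphi(\Theta)\leq\E\varphi(CY/\sqrt N)$.

Let $\theta$ and $y$ be the decreasingly ordered eigenvalues of $-i\Theta$ and $-iY$. Both vectors sum to zero. The partial sums of $y$ form a concave sequence that vanishes at $0$ and $N$ and has maximum $\|Y\|_1/2$. Hence, with $k_*:=\min\{k,N-k\}$,
$$\sum_{j\leq k}\theta_j\leq2\pi k_*,\qquad\sum_{j\leq k}y_j\geq\frac{k_*}{2N}\|Y\|_1 .$$
From $\|Y\|_2^2\leq\|Y\|_1\|Y\|$ and the Cauchy--Schwarz inequality we get
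$$\E\|Y\|_1\geq\frac{(\E\|Y\|_2)^2}{\E\|Y\|}\geq cN^{3/2}.$$
So $\theta$ is always majorized by $C\,\E y/\sqrt N$.

Let $\bar\varphi(\theta)$ be the average of $\varphi$ over the unitary conjugates of $i\,{\rm diag}(\theta)$. This function is convex and permutation invariant, hence monotone under majorization. Therefore
$$\E\varphi(\Theta)=\E\bar\varphi(\theta)\leq\bar\varphi\big(C\,\E y/\sqrt N\big)\leq\E\bar\varphi\big(Cy/\sqrt N\big)=\E\varphi\big(CY/\sqrt N\big).$$
This proves Lemma \ref{lem:pisier}.\qed

\section{Gaussian matrices with operator coefficients}\label{app:HT}

We use the following result \cite[Thm.~7.1]{HT}. Let $a_\alpha$ be finitely many bounded operators between two Hilbert spaces, possibly infinite-dimensional. Assume $\sum_\alpha a_\alpha^*a_\alpha=\nu\1$ and $\sum_\alpha a_\alpha a_\alpha^*=\1$ with $\nu\geq1$. Then $S=d^{-1/2}\sum_\alpha Z_\alpha\otimes a_\alpha$ satisfies
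\begin{equation}\label{eq:HT}
\E\,e^{-tS^*S}\leq\exp\Big(-(\sqrt\nu-1)^2t+(\nu+1)^2\frac{t^2}d\Big)\1,\qquad0\leq t\leq\frac d{2\nu}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:HT}]
Let $M:=\sum_\alpha a_\alpha^*a_\alpha$, and replace $a_\alpha$ by $3a_\alpha M^{-1/2}$. Then $\sum_\alpha a_\alpha^*a_\alpha=9$ and $\sum_\alpha a_\alpha a_\alpha^*\leq\1$, and it suffices to show $S^*S\geq2$ with the stated probability.

As in \cite{HT}, a dilation turns the inequality into an equality. Let $(e_k)$ be an orthonormal eigenbasis of $(\1-\sum_\alpha a_\alpha a_\alpha^*)\oplus\1$ on $\cK_2\oplus\ell^2$, with eigenvalues $\rho_k$. Tile $[0,\infty)$ once by consecutive intervals $I_k$ of length $\rho_k$, and once by consecutive intervals $J_l$ of length $9$. All but finitely many $\rho_k$ equal one. So the bipartite graph of overlapping pairs $(k,l)$ has bounded degree, and its edges split into finitely many matchings.

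Extend each $a_\alpha$ by zero to $\cK_1\oplus\ell^2$, and let $(f_l)$ be an orthonormal basis of the new summand. For each matching, add the operator $\sum|I_k\cap J_l|^{1/2}|e_k\rangle\langle f_l|$, where the sum runs over its edges. The enlarged family satisfies the hypotheses of Eq.\eqref{eq:HT} with $\nu=9$. Its Gaussian sum $\tilde S$ agrees with $S$ on $\C^d\otimes\cK_1$.

Suppose that some unit vector $v\in\C^d\otimes\cK_1$ has $|Sv|^2\leq2$. By Jensen's inequality, $\langle v|e^{-t\tilde S^*\tilde S}|v\rangle\geq e^{-2t}$. Then the compression of $e^{-t\tilde S^*\tilde S}$ to $\C^d\otimes\cK_1$ has trace at least $e^{-2t}$. By Eq.\eqref{eq:HT} and Markov's inequality, this has probability at most
$$d\,\dim(\cK_1)\,\exp\big(2t-4t+100t^2/d\big).$$
The choice $t=d/100$ completes the proof.
\end{proof}

\end{document}
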